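\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage{slashed}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hm}{H_{\mathrm m}}
\newcommand{\Rm}{R_{\mathrm m}}
\newcommand{\av}[1]{\Bigl[\!\Bigl[\,#1\,\Bigr]\!\Bigr]}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Fermi Arcs, Spectral Functions and the Effective Action\\ of Weyl Semimetals of Arbitrary Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Dirac operator of a Weyl semimetal with chiral bag boundary conditions on an arbitrary compact spin three-manifold, with the axial field and the chiral phase of the Minkowskian theory. We find the leading asymptotics of its spectrum, of its $\eta$ invariant, and of the full $\zeta$ regularized effective action when the separation of the Weyl nodes is large. The action is the sum of a bulk Chern--Simons term and of explicit nonlocal determinants of chiral fermions, which live on the cross-sections of the boundary and represent the Fermi arcs. The formula holds to all orders in the electromagnetic field, at any positive temperature and any chemical potential. It fixes the anomalous Hall conductivity unambiguously and does not depend on the chiral phase.
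\end{abstract}

\section{Introduction and the statement of results}\label{sec:int}
Quasiparticles in a Weyl semimetal \cite{AMV} obey a massless Dirac equation with an axial vector field $b$, which separates two Weyl nodes in momentum space. Two effects are attributed to this field. In the bulk it produces an anomalous Hall conductivity, described by a Chern--Simons term \cite{BB,ZB}. On the surface it binds the Fermi arc states \cite{Wan}. The two are expected to combine into a gauge invariant response by the Callan--Harvey mechanism \cite{CH}. Grushin \cite{Gr} and Goswami and Tewari \cite{GT} used this argument for a flat boundary to select the Chern--Simons coefficient, which in infinite space depends on the regularization \cite{JK}. The existence and stability of the arcs in a half-space were proved by Thiang \cite{Th}, and cylindrical samples were studied in \cite{EM}. However, the bulk is gapless and the arc states spread into it near the nodes. It is therefore not evident that a surface theory can be separated from the bulk. For Dirac materials with $b=0$ a purely surface description can indeed fail \cite{FKV}.

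Ivanov, Kurkov and Vassilevich \cite{IKV} approached the full theory through spectral geometry. They justified the $\zeta$ regularization for chiral bag boundary conditions with a variable phase $\theta$. For a flat metric and a totally geodesic boundary they computed the electromagnetic terms in the chiral and parity anomalies. They regarded the effective action itself as out of reach, and left open the passage to Minkowski signature. Later work related the $\eta$ invariant to boundary operators \cite{IV}; see \cite{WY} for massive fermions. Fresneda, de Souza and Vassilevich \cite{FSV} proposed that $\eta$ splits into bulk and edge contributions. They checked this for planar fermions and met a difficulty with edge states that delocalize at a threshold.

In this paper we compute the whole effective action, including its nonlocal part, at leading order in the regime of a macroscopic sample. This is the regime in which $|b|$ is large compared with the inverse size of the sample, the temperature, and the external fields. We know of no earlier derivation of this kind for a general curved boundary.

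Let $\Omega$ be a compact oriented Riemannian spin three-manifold with smooth boundary $\Sigma$ and inward unit normal $\nn$. Let $\sigma$ be Hermitian Clifford multiplication on two-component spinors, with $\sigma(e_1)\sigma(e_2)=\ii\sigma(e_3)$ in a positive frame, and put $D=-\ii\sigma^j\nabla_j$. On pairs $\psi=(\psi_+,\psi_-)$ let $\gamma_5=\mathrm{diag}(1,-1)$, and let $\gamma^4$ exchange the components. The Hamiltonian and the bag boundary condition are
\begin{equation}
H_r=\gamma_5\bigl(D+\sigma(A)\bigr)+V-\sigma(b)+b_0\gamma_5,\qquad b=r\,\dd f+b',\qquad \psi_-=\sigma(\nn)\psi_+\ \text{on }\Sigma. \label{H}
\end{equation}
Here $A$ and $V$ are the electromagnetic potentials. The functions $f,b_0$ and the one-form $b'$ are smooth, real and fixed, and $r\to+\infty$. No genericity is assumed of $f$. A homogeneous crystal corresponds to $\Omega\subset\mathbb{R}^3$ and $f=x^3$. For real $A,V$ the operator $H_r$ is self-adjoint on the $H^1$ sections obeying the boundary condition.

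The Minkowskian chiral bag condition reads $\psi_-=e^{\ii\theta}\sigma(\nn)\psi_+$, with a smooth real function $\theta$. It is included in \eqref{H}: extend $\theta$ to $\Omega$ and apply the unitary map $e^{\ii\theta\gamma_5/2}$, which removes the phase and adds $\frac12\dd\theta$ to $b'$.

We pass to imaginary time only after this rotation. Let $\MM=S^1_\beta\times\Omega$, oriented by $\dd\tau\wedge\mathrm{vol}_\Omega$, with spinors antiperiodic in $\tau$. Let $A$ now be a one-form on $\MM$, possibly complex and time dependent, with $V=\ii A_\tau$. Put
\begin{equation}
\DD_r=\partial_\tau+H_r,\qquad \slashed{D}=\ii\gamma^4\DD_r,\qquad W_r(A)=-\ln\det\slashed{D}=\zeta'(0,\slashed{D}).\label{W}
\end{equation}
With $\gamma^j=-\ii\gamma^4\gamma_5\sigma^j$, this $\slashed{D}$ is the operator of \cite{IKV} at the imaginary value $-\ii b$ of the spatial axial field. It is a zeroth order perturbation of the self-adjoint, strongly elliptic bag operator \cite{BGKS}. Hence its determinant, with a spectral cut in the lower half-plane, is defined and holomorphic in the perturbation \cite{Se,Gru}. The continuation needed for the Wick rotation is thus a continuation in a coefficient of the operator, with a fixed domain.

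The answers are expressed through the level curves of $f$ on $\Sigma$. Put $\lambda=|\dd_\Sigma f|$. Where $\lambda\ne0$, let $\ee=\lambda^{-1}\mathrm{grad}_\Sigma f$ and $\bt=\nn\times\ee$. For almost every $s$ the set $\Sigma\cap f^{-1}(s)$ consists of finitely many circles $\Gamma$. We orient $\Gamma$ by $\bt$ and denote its length by $L$ and its arc length parameter by $\ell$. For $-1<\kappa<1$ define
\begin{equation}
h_{\Gamma,\kappa}=-\ii\partial_\ell+A(\bt)+V+\kappa m,\qquad m=b_0-b'(\bt)-\tfrac12K(\ee,\bt),\label{h}
\end{equation}
where $K(X,Y)=\langle\nabla_XY,\nn\rangle$ is the extrinsic curvature. This operator acts on periodic or antiperiodic functions, according to whether or not the frame $(\nn,\ee,\bt)$ along $\Gamma$ lifts to a closed spin frame. The parameter $\kappa$ is the position on the Fermi arc, whose ends are $\kappa=\pm1$.

Let $\xi_\pm$ be unit spinors with $\sigma(\bt)\xi_\pm=\pm\xi_\pm$. For an endomorphism $Q=\mathrm{diag}(Q_+,Q_-)$ commuting with $\gamma_5$, and for a quantity $X$ depending on $\Gamma$ and $\kappa$, we write
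\begin{equation*}
Q^\kappa=\tfrac{1+\kappa}2\langle\xi_+,Q_+\xi_+\rangle+\tfrac{1-\kappa}2\langle\xi_-,Q_-\xi_-\rangle,\qquad
\av{X}=\frac1{2\pi}\int\dd s\sum_{\Gamma\subset f^{-1}(s)}\int_{-1}^1\dd\kappa\,X(\Gamma,\kappa).
\end{equation*}

\begin{theorem}[Spectrum and spectral asymmetry]\label{Th1}
Let $A$ and $V$ be real and time independent.\\
(a) Let $Q_1,\dots,Q_n$ be smooth endomorphisms commuting with $\gamma_5$, and let $g_1,\dots,g_n$ be continuous functions with $g_j(x)=O(|x|^{-5})$ at infinity. Then
\begin{equation}
\lim_{r\to\infty}\frac1r\,\Tr\prod_{j=1}^n g_j(H_r)Q_j=\av{\Tr\prod_{j=1}^n g_j(h_{\Gamma,\kappa})Q_j^\kappa}.\label{spec}
\end{equation}
(b) Let $V=0$, and let $h_{\Gamma,\kappa}$ be invertible for almost all $(s,\kappa)$. Then
\begin{equation}
\eta(0,H_r)=r\av{\eta(0,h_{\Gamma,\kappa})}+o(r).\label{etalim}
\end{equation}
\end{theorem}

Thus at this order the spectral asymmetry is carried entirely by the edge states, although they delocalize at both ends of the arc.

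To state the main result we need some notation on the torus $T_\Gamma=S^1_\beta\times\Gamma$. Put $\alpha=\ii A_\tau+A(\bt)$ and let $\alpha_0$ be its mean value. Put $\bar\partial=\partial_\tau-\ii\partial_\ell$, with $\bar\partial^{-1}$ defined to vanish on constants. Let $\omega$ be the mean value of $\kappa m$ on $\Gamma$, increased by $\pi/L$ in the periodic case. Finally,
\begin{equation}
\vartheta(x)=\sum_{n\in\mathbb{Z}}\exp\Bigl(-\frac{\beta}{4\pi L}(Lx+2\pi n)^2\Bigr).
\end{equation}
The gauge field enters $\DD_r$ through the endomorphism $a(A)=\ii A_\tau+\gamma_5\sigma^jA_j$. Let $\mathcal U$ be the set of smooth complex one-forms $A^{\rm st}+A'$ such that $A^{\rm st}$ is time independent with real $V$ and real spatial part, and $\sup\|a(A')\|<\pi/\beta$. This set is open and convex. We shall see that $\DD_r$ is invertible on it, so that the logarithms below are fixed by continuity.

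\begin{theorem}[The effective action]\label{Th2}
For every $A\in\mathcal U$,
\begin{equation}
W_r(A)-W_r(0)=r\,\WW(A)+o(r),\qquad
\WW(A)=\frac{\ii}{4\pi^2}\int_\MM\dd f\wedge A\wedge\dd A+\av{\mathfrak w},\label{main}
\end{equation}
where
\begin{equation}
\mathfrak w(\Gamma,\kappa)=-\ln\frac{\vartheta(\alpha_0+\omega)}{\vartheta(\omega)}+\frac1{4\pi}\int_{T_\Gamma}\alpha\,\bigl(\partial_\tau\bar\partial^{-1}\alpha-\ii A_\tau\bigr)\,\dd\tau\,\dd\ell.\label{w}
\end{equation}
The convergence is locally uniform on the intersection of $\mathcal U$ with any finite dimensional complex subspace. In particular, it holds for all derivatives with respect to $A$.
\end{theorem}

The first term in \eqref{main} gives the Hall conductivity $|b|/2\pi^2$. The second is built from determinants of a single chiral fermion on the tori $T_\Gamma$. Only their sum is gauge invariant. Static backgrounds of any size are allowed, and so are all orders of time dependent perturbation theory around them. The phase $\theta$ adds a total derivative to $m$ and therefore drops out. So the independence of $\theta$ found in \cite{IKV} for the anomalies extends, at leading order, to the entire action.

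The plan is as follows. Section \ref{sec:main} contains estimates which are uniform in $r$. Section \ref{sec:arcs} proves Theorem \ref{Th1}(a) with the help of coherent states. Section \ref{sec:per} shows that short distances contribute only two bulk terms with unknown constants. In Section \ref{sec:cal} we prove Theorem \ref{Th1}(b), compute the current of the arcs, and fix these constants by gauge invariance. The last step turns the argument of \cite{Gr,GT} into a part of the proof.

\section{Main properties of the spectral problem}\label{sec:main}
Constants $C$ never depend on $r$, and $\|\cdot\|_q$ is the Schatten norm. We use the Lieb--Thirring inequality \cite{LT}
\begin{equation}
\|XY\|_q^q\le\Tr\bigl(X^q|Y^*|^q\bigr),\qquad X\ge0,\quad q\ge2.\label{LT}
\end{equation}
In this section and the next, $H=H_r$ is self-adjoint and $R(z)=(H-z)^{-1}$. We conjugate $H$ by $U=e^{\ii rf\gamma_5}$, which commutes with all the $Q_j$. Then
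\begin{equation}
H=\gamma_5D+\mathcal V,\qquad \psi_-=e^{2\ii rf}\sigma(\nn)\psi_+\ \text{on }\Sigma,\label{rot}
\end{equation}
where $\mathcal V$ is Hermitian, commutes with $\gamma_5$ and does not depend on $r$.

\subsection{The operator near the boundary}
Near a point of $\Sigma$ with $\lambda\neq0$, put $s=f|_\Sigma$. Choose a function $y$ which is constant along the gradient lines of $s$, with $c=\dd y(\bt)>0$. Extend $y,s,\lambda,c$ as constants along the normal geodesics, and extend the frame $(e_1,e_2,e_3)=(\nn,\ee,\bt)$ by parallel transport. Let $u$ be the distance to $\Sigma$ and put $v=\lambda u$. Around a whole circle $\Gamma$ on a regular level this gives a chart $Y\times I\times[0,v_0)$, where $Y$ is a circle and $I$ an interval. We call it a tube. In a local chart we also regard $y$ as a coordinate on a circle $Y$ of fixed length.

Use the associated spin frame, and absorb the square root of the volume density into $\psi$, so that the measure is $\dd y\,\dd s\,\dd v$. With $p_x=-\ii\partial_x$,
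\begin{equation}
D=\tfrac12\sum_{x=y,s,v}\{\sigma(\dd x),p_x\},\qquad
\begin{aligned}\sigma(\dd v)&=\lambda\sigma_1+vB_v,\\ \sigma(\dd s)&=\lambda\sigma_2+vB_s,\\ \sigma(\dd y)&=c\sigma_3+vB_y,\end{aligned}\label{Dloc}
\end{equation}
where the $B_x$ are smooth and Hermitian. Indeed, both sides of the first equation are symmetric and have the same symbol. Their difference is therefore the Hermitian part of the spin connection term, which is a multiple of
$\langle\nabla_{e_1}e_2,e_3\rangle+\langle\nabla_{e_2}e_3,e_1\rangle+\langle\nabla_{e_3}e_1,e_2\rangle$.
The first summand vanishes by parallel transport. The other two cancel because the extrinsic curvature of the surfaces $u=\mathrm{const}$ is symmetric. Further, on $\Sigma$ we have $\partial_u(e_3s)=[e_1,e_3]s=-(\nabla_{\bt}\nn)s=\lambda K(\ee,\bt)$. Hence
\begin{equation}
\tfrac12\mathrm{tr}\,(\sigma_3B_s)\big|_{v=0}=K(\ee,\bt).\label{Bs}
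\end{equation}

We compare $H$ with the model operator on $Y\times\mathbb{R}\times\mathbb{R}_+$
\begin{equation*}
\Hm=H_\perp+\gamma p_y,\qquad H_\perp=\gamma_5(\sigma_1p_v+\sigma_2p_s),\qquad\gamma=\gamma_5\sigma_3,
\end{equation*}
with the boundary condition $\psi_-=e^{2\ii rs}\sigma_1\psi_+$. The matrix $\gamma$ preserves this condition and anticommutes with $H_\perp$. So for any real constant $c'$,
\begin{equation}
\|(H_\perp+c'\gamma p_y)\psi\|^2=\|H_\perp\psi\|^2+c'^2\|p_y\psi\|^2.\label{pyth}
\end{equation}
Write $\psi=(2\pi)^{-1/2}\int e^{\ii(k-r\gamma_5)s}\hat\psi(k)\,\dd k$. At fixed $k$ unfold the half-line, using $\hat\psi_+(v)$ for $v>0$ and $\sigma_1\hat\psi_-(-v)$ for $v<0$. Then $H_\perp$ becomes $\sigma_1p_v+\sigma_2(k-r\,\mathrm{sgn}\,v)$ on the line, and its square is
\begin{equation}
H_\perp(k)^2=p_v^2+(k-r\,\mathrm{sgn}\,v)^2-2r\sigma_3\delta(v).\label{square}
\end{equation}
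The sector $\sigma_3=-1$ is bounded below by $d(k)^2$, where $d(k)=\bigl||k|-r\bigr|$. The nonzero spectra of the two sectors coincide. Hence $|H_\perp(k)|\ge d(k)$ on the orthogonal complement of the kernel. The kernel is trivial for $|k|\ge r$. For $|k|<r$ it is spanned by the unit vector
\begin{equation}
E_k(v)=\sqrt{(r^2-k^2)/r}\;\bigl(e^{-(r-k)v}\xi_+,\;e^{-(r+k)v}\xi_-\bigr),\qquad\xi_-=\sigma_1\xi_+.\label{Ek}
\end{equation}
Its two components have squared norms $(1\pm k/r)/2$. Let $\Pi$ be the projector onto $\ker H_\perp$, and put $\Pi_N=\Pi\,1_{|p_y|\le N}$ and $\Rm=(\Hm-\ii)^{-1}$.

\begin{lemma}\label{L:model}
Let $\phi(s)\geq 0$ be bounded, let $1_0$ be the indicator function of $v\le v_0$, and let $N\ge1$. Then
\begin{equation*}
\|\phi1_0\Rm\|_4^4\le C(1+r)\int\phi^4\dd s,\qquad\|\phi1_0(1-\Pi_N)\Rm\|_4^4\le C(1+rN^{-3})\int\phi^4\dd s.
\end{equation*}
\end{lemma}
\begin{proof}
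By \eqref{LT} it suffices to estimate
$\sum_p\int\dd k\,\Tr\bigl(1_0(1+p^2+H_\perp(k)^2)^{-2}\bigr)$, with the appropriate projector inserted, where $p$ runs over the spectrum of $p_y$. The zero modes give at most $2r\sum_p(1+p^2)^{-2}$, and at most $CrN^{-3}$ when only $|p|>N$ is kept.

For the remaining part put $\mu^2=1+p^2+d(k)^2$. On the complement of the kernel,
\[
(1+p^2+H_\perp(k)^2)^{-2}\le2\mu^{-2}(\mu^2+H_\perp(k)^2)^{-1}.
\]
By \eqref{square}, the last resolvent differs from the one with a Dirichlet condition at $v=0$ by an operator of rank at most two and norm at most $\mu^{-2}$. The Dirichlet resolvent has diagonal at most $1/2\mu$. So this part of the trace is at most $C\mu^{-3}$, and $\sum_p\int\mu^{-3}\dd k\le C$.
\end{proof}

\begin{lemma}\label{L:comp}
Let $\chi$ be a smooth function supported in a chart as above. For $\psi$ in the domain of $H$,
\begin{equation}
\|\Hm\chi\psi\|\le C\bigl(\|H\psi\|+\|\psi\|\bigr).\label{comp}
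\end{equation}
The constant depends only on $\sup|\mathcal V|$, on lower bounds for $\lambda$ and $c$, and on finitely many derivatives of $\chi$, the chart and the metric.
\end{lemma}
\begin{proof}
By a partition of unity we may omit $\chi$ and assume that $\psi$ is supported where $|c/\lambda-c'|\le c'/2$ for some constant $c'>0$. The section $v\psi$ vanishes on the boundary. The Lichnerowicz formula applied to it bounds every $\|vp_x\psi\|$ by the right hand side of \eqref{comp}. By \eqref{Dloc} the same bound then holds for $\|(\lambda H_\perp+c\gamma p_y)\psi\|$. Divide by $\lambda$ and use \eqref{pyth} to absorb the term $(c/\lambda-c')\gamma p_y\psi$.
\end{proof}

Since $\chi R(z)=1_0\Rm\cdot(\Hm-\ii)\chi R(z)$, the two lemmas give $\|\chi R(z)\|_4^4\le C(1+r)$.

\subsection{Local traces}
The next bound holds also near the critical points of $f|_\Sigma$.

\begin{lemma}\label{L:local}
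For $0<\rho\le1$ and $x\in\Omega$ put $\mathcal N(x,\rho)=\Tr\bigl(1_{B(x,\rho)}(1+\rho^2H^2)^{-2}\bigr)$. If $B(x,2\rho)$ does not meet $\Sigma$, then $\mathcal N\le C$. If $x\in\Sigma$, then
\begin{equation}
\mathcal N(x,\rho)\le C(1+r\Theta),\qquad\Theta=\rho\lambda(x)+\rho^2|\nabla\dd_\Sigma f(x)|+\rho^3.\label{Theta}
\end{equation}
In particular, $\mathcal N\le C(1+r\rho)$ for all $x$, and $\|R(z)\|_4^4\le C(1+r)$.
\end{lemma}
\begin{proof}
We first reduce bounds on $\mathcal N$ to Schatten bounds. Let $S=(\rho H-\ii)^{-1}$, and let $\chi,\chi'$ be cutoffs at scale $\rho$ with $\chi'=1$ on the support of $\chi$. Then
\begin{equation}
\chi S^2=(\chi S)(\chi'S)+(\chi S)\bigl([\rho H,\chi']S\bigr)S.\label{S2}
\end{equation}
So a bound for the localized $\|S\|_4^4$ gives the same bound for $\|\chi S^2\|_2^2$. In the interior, such a bound independent of $r$ follows from the elliptic estimate at scale $\rho$, because the embedding $H^1\subset L^2$ is of Schatten class $4$ in dimension three. This proves the first assertion.

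Let $x\in\Sigma$. We may assume that $\rho$ is small. Rescale the metric by $\rho^{-2}$ and replace $(r,f)$ by $(r\Theta,f/\Theta)$. On any fixed multiple of the ball, the metric and $\dd_\Sigma f$ are now bounded with all derivatives, uniformly in $x$ and $\rho$. It remains to prove $\mathcal N(x,1)\le C(1+r)$ under such bounds.

Put $\epsilon=(1+r)^{-1/2}$ and $\varrho=\delta\min\{1,\epsilon+u+\lambda\}$, where $\delta>0$ is small and fixed. The function $\varrho$ has a small Lipschitz constant. So we can cover $B(x,1)$, with bounded overlap, by balls $B_j$ with centres $x_j$ and radii $\rho_j=\varrho(x_j)$. Their number is at most $C\int\varrho^{-3}\le C(1+r)$. Put $\lambda_j=\lambda(x_j)$. There are three cases.

(i) The ball $4B_j$ does not meet $\Sigma$. Then $\mathcal N(x_j,\rho_j)\le C$.

(ii) It meets $\Sigma$ and $\lambda_j\le\epsilon$. Then $\rho_j\le4\delta\epsilon$, and $r\rho_j\lambda\le C$ on $4B_j$. Conjugation by $e^{\ii rs\gamma_5}$, with $s$ the normal extension of $f|_\Sigma$, restores the boundary condition \eqref{H}. It adds a potential which is bounded at scale $\rho_j$. The elliptic estimate for the bag condition and \eqref{S2} give $\mathcal N(x_j,\rho_j)\le C$.

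(iii) It meets $\Sigma$ and $\lambda_j>\epsilon$. Then $\rho_j\le4\delta\lambda_j$. At scale $\rho_j$ the function $f/\rho_j\lambda_j$ has unit gradient at the centre, and its higher derivatives are $O(\delta)$. Lemmas \ref{L:model} and \ref{L:comp} apply uniformly, with $r$ replaced by $r\rho_j\lambda_j\le Cr\rho_j^2$. By \eqref{S2}, $\mathcal N(x_j,\rho_j)\le C(1+r\rho_j^2)$.

The sum of $\rho_j^2$ over the balls in (iii) is bounded. Since $(1+H^2)^{-2}\le(1+\rho_j^2H^2)^{-2}$, summation over $j$ gives $C(1+r)$.
\end{proof}

We also record the corresponding bound on the circles. A sufficiently short $\Gamma$ bounds a disc in $\Sigma$, so it is antiperiodic. Hence $\omega$ is uniformly bounded. The eigenvalues of $h_{\Gamma,\kappa}$ are $(2n+1)\pi/L+\alpha_0+\omega$ with $n\in\mathbb{Z}$. This and the coarea formula give
\begin{equation}
\Tr(1+h_{\Gamma,\kappa}^2)^{-2}\le CL,\qquad\av{L}=\frac1\pi\int_\Sigma\lambda<\infty.\label{CL}
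\end{equation}

\section{Fermi arcs and the limiting spectrum}\label{sec:arcs}
\subsection{Proof of Theorem \ref{Th1}(a)}
For non-real $z_j$ and $n\ge4$, put $X=\prod_{j=1}^nR(z_j)Q_j$ and $X_{\Gamma,\kappa}=\prod_{j=1}^n(h_{\Gamma,\kappa}-z_j)^{-1}Q_j^\kappa$. We shall prove
\begin{equation}
r^{-1}\Tr X\longrightarrow\av{\Tr X_{\Gamma,\kappa}}.\label{res}
\end{equation}
This implies \eqref{spec}. Indeed, $(x-\ii)^4g_j(x)$ is a uniform limit of polynomials in $(x\pm\ii)^{-1}$, and the errors are controlled by Lemma \ref{L:local} and \eqref{CL}.

\paragraph{Step 1: coherent states.} Work in a tube. Let $\mathcal J:L^2(Y\times\mathbb{R})\to\ker H_\perp$ be the partial isometry which multiplies the Fourier transform in $s$ by $1_{|k|<r}E_k(v)$. Fix $G\in C_0^\infty(\mathbb{R})$ of unit $L^2$ norm, and define functions $G_{s_0,\kappa}(s)$ by their Fourier transforms
\begin{equation*}
\hat G_{s_0,\kappa}(k)=r^{-1/4}\,G\bigl((k-r\kappa)/\sqrt r\bigr)\,e^{-\ii ks_0}.
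\end{equation*}
They resolve the identity with the measure $r\,\dd s_0\,\dd\kappa/2\pi$. For a smooth function $\varphi(y)$ put $\Psi[\varphi]=\mathcal J(\varphi\otimes G_{s_0,\kappa})$.

Fix $s_0\in I$ and $|\kappa|<1$, and let $r\to\infty$. By \eqref{Ek} the vectors $\Psi$, $p_y\Psi$, $vp_s\Psi$ and $vp_v\Psi$ are bounded. They become $O(r^{-1/2})$ after multiplication by $v$ or by $s-s_0$. Let $\tilde\chi$ be a cutoff in the tube which equals $1$ near $Y\times\{s_0\}\times\{0\}$. The large term $\lambda H_\perp$ in \eqref{Dloc} annihilates $\Psi$. All other coefficients may be frozen at $(y,s_0,0)$. We obtain $H\tilde\chi\Psi=\tilde\chi\mathcal L\Psi+o(1)$, where
\begin{equation*}
\mathcal L=\tfrac12\gamma\{c,p_y\}+\gamma_5\Bigl(\tfrac12B_v\{v,p_v\}+B_s\,vp_s-\tfrac\ii2(\partial_s\lambda)\sigma_2\Bigr)+\mathcal V
\end{equation*}
has frozen coefficients. This operator acts at fixed $k$, so we can take its expectation value in $E_k$.

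We have $\gamma E_k=E_k$. The matrices $\sigma_1$ and $\sigma_2$ have zero expectation, and so has $\{v,p_v\}$ in a real exponential. The normalized expectation of $vp_s$ is $-\frac12$ in the first component and $+\frac12$ in the second. By \eqref{Bs}, the result is
\begin{equation*}
\tfrac12\{c,p_y\}-\tfrac{k}{2r}K(\ee,\bt)+\mathcal V^{k/r}.
\end{equation*}
Since $\dd\ell=\dd y/c$, multiplication by $\sqrt c$ identifies this operator with $h_{\Gamma,k/r}$. Write $h=h_{\Gamma,\kappa}$ for the circle $s=s_0$. We have shown the first of the relations
\begin{equation}
H\tilde\chi\Psi[\varphi]=\tilde\chi\Psi[h\varphi]+\tilde\chi\Psi^\perp+o(1),\qquad
Q\tilde\chi\Psi[\varphi]=\tilde\chi\Psi[Q^\kappa\varphi]+\tilde\chi\Psi^\perp+o(1),\label{inter}
\end{equation}
and the second follows in the same way. In each of them $\Psi^\perp$ denotes a bounded vector which is orthogonal to $\ker H_\perp$ and is supported in $|k-r\kappa|\le C\sqrt r$.

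On this support $d(k)\ge r/C$. Hence $\Psi^\perp=H_\perp\Xi$ with $\|\Xi\|=O(1/r)$. By \eqref{pyth} and Lemma \ref{L:comp},
\begin{equation*}
\|R(z)\tilde\chi\Psi^\perp\|\le\|H_\perp\tilde\chi R(\bar z)\|\,\|\Xi\|=O(1/r).
\end{equation*}
Applying $R(z)$ to \eqref{inter} therefore gives $R(z)Q\tilde\chi\Psi[\varphi]=\tilde\chi\Psi[(h-z)^{-1}Q^\kappa\varphi]+o(1)$. We iterate this. For a real cutoff $\chi$ supported in the tube it follows that
\begin{equation}
\langle\Psi[\varphi],\chi X\chi\Psi[\varphi]\rangle\longrightarrow\langle\varphi,\chi X_{\Gamma,\kappa}\chi\varphi\rangle.\label{point}
\end{equation}
For $s_0\notin I$ the limit is zero.

\paragraph{Step 2: the trace in a tube.} Let $\varphi_p$ be the normalized eigenfunctions of $p_y$. Then
\begin{equation*}
r^{-1}\Tr(\Pi_N\chi X\chi)=\frac1{2\pi}\sum_{|p|\le N}\iint\langle\Psi[\varphi_p],\chi X\chi\Psi[\varphi_p]\rangle\,\dd s_0\,\dd\kappa.
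\end{equation*}
The integrand is at most $C\|\chi\Psi\|^2$ and vanishes for $|\kappa|>1+Cr^{-1/2}$. By translation invariance, $\int\|\chi\Psi\|^2\dd s_0\le C$. For fixed $|\kappa|<1$ and large $r$ we also have $\|\chi\Psi\|^2\le C_\kappa/(1+s_0^2)$. So \eqref{point} may be integrated by dominated convergence, first over $s_0$ and then over $\kappa$.

For the remainder write $X=R(z_1)X'$, so that $\|X'\|_{4/3}\le Cr^{3/4}$. By Lemmas \ref{L:model} and \ref{L:comp},
\begin{equation*}
|\Tr((1-\Pi_N)\chi X\chi)|\le\|\chi(1-\Pi_N)\Rm\|_4\,\|(\Hm-\ii)\chi R(z_1)\|\,\|X'\|_{4/3}\le Cr(r^{-1}+N^{-3})^{1/4}.
\end{equation*}
Letting $r\to\infty$ and then $N\to\infty$, we obtain \eqref{res} with $\chi^2$ inserted in both traces.

\paragraph{Step 3: critical levels.} Call a compact set $Z$ negligible if $\limsup_r r^{-1}\|1_OR(\ii)\|_4^4$ can be made arbitrarily small by the choice of a neighbourhood $O$ of $Z$. Compact subsets of the interior are negligible by Lemma \ref{L:local} and \eqref{LT}.

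The set $Z_0=\{\lambda=0\}\subset\Sigma$ is negligible too. Cover it with bounded overlap by balls of radius $\rho$ centred on $Z_0$, and let $O$ be their union. By \eqref{LT} and \eqref{Theta}, the upper limit is at most $C\int_{O\cap\Sigma}(|\nabla\dd_\Sigma f|+\rho)$. As $\rho\to0$ this tends to $C\int_{Z_0}|\nabla\dd_\Sigma f|$. The last integral is zero, because the derivative of a smooth field vanishes almost everywhere on its zero set.

Let $Z\subset\Sigma$ be the union of all critical levels. Outside a neighbourhood of $Z_0$ it is covered by finitely many local charts. By Sard's theorem the critical values have neighbourhoods of arbitrarily small measure. Taking for $\phi$ the indicator function of such a neighbourhood in Lemma \ref{L:model}, and using Lemma \ref{L:comp}, we see that $Z$ is negligible.

Given a neighbourhood $O$ of $Z$, choose finitely many cutoffs $\chi_j$ supported in tubes, with $\sum\chi_j^2\le1$ and with equality near $\Sigma\setminus O$. Then
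\[
\Bigl|\Tr\Bigl(\bigl(1-\sum\chi_j^2\bigr)X\Bigr)\Bigr|\le Cr^{3/4}\|1_OR(\ii)\|_4+o(r).
\]
Shrink $O$ to $Z$ and use \eqref{CL} for dominated convergence on the right hand side of \eqref{res}. This proves \eqref{res} and Theorem \ref{Th1}(a). \qed

\subsection{Time dependent fields}
Let $A$ and $\delta A$ be real one-forms on $\MM$. Introduce
\begin{equation}
\mathbb D_r=\begin{pmatrix}0&\DD_r\\ \DD_r^*&0\end{pmatrix},\qquad Q=\begin{pmatrix}0&a(\delta A)\\0&0\end{pmatrix},\qquad g_*(x)=\frac x{(1+x^2)^4}.\label{DQ}
\end{equation}
The operator $\mathbb D_r$ is self-adjoint. Let $\mathfrak D$ be the analogous operator built from $\mathfrak d=\bar\partial+\alpha+\kappa m$ on $T_\Gamma$. Note that $a(A)^\kappa=\alpha$. Note also that $g_*$ is a linear combination of products of seven factors $(x\pm\ii)^{-1}$.

\begin{proposition}\label{P:4D}
For every $\rho>0$ we have $r^{-1}\Tr\bigl(Qg_*(\rho\mathbb D_r)\bigr)\to\av{\Tr\bigl(Q^\kappa g_*(\rho\mathfrak D)\bigr)}$.
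\end{proposition}
\begin{proof}
At $A=0$ we have $\mathbb D_r^2=\nu^2+H_r^2$, where $\nu\in(2\mathbb{Z}+1)\pi/\beta$ is the Matsubara frequency. By Lemma \ref{L:local},
\begin{equation}
\Tr(\nu^2+H_r^2)^{-3}\le C(1+r)\nu^{-2}.\label{mats}
\end{equation}
Hence the resolvents of $\mathbb D_r$ have $\|\cdot\|_6^6\le C(1+r)$, for any $A$.

Consider $r^{-1}\Tr\bigl(Q\prod_{j=1}^7(\mathbb D_r-z_j)^{-1}\bigr)$. For large imaginary $z_j$ expand in powers of $A$. The series converges uniformly in $r$. In each term we may approximate $A$ and $\delta A$ by trigonometric polynomials in $\tau$, and truncate the sum over $\nu$ by \eqref{mats}, with errors uniformly small in $r$. At $A=0$ and fixed $\nu$, the entries of $(\mathbb D_r-\ii\mu)^{-1}$ are linear combinations of $R(\pm\ii\sqrt{\nu^2+\mu^2})$. So we are left with a finite sum of traces covered by \eqref{res}. The same operations apply to $\mathfrak D$, by \eqref{CL}. This identifies the limit for large imaginary $z_j$. The traces divided by $r$ are holomorphic and locally bounded for non-real $z_j$, so Vitali's theorem extends the result to all of these.
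\end{proof}

For real static fields, $\partial_\tau+H_r$ is normal and its inverse has norm at most $\beta/\pi$. A Neumann series and \eqref{mats} therefore give, locally uniformly in $A\in\mathcal U$,
\begin{equation}
\|\DD_r^{-1}\|\le C,\qquad\|\DD_r^{-1}\|_6^6\le C(1+r).\label{gap}
\end{equation}

\section{Perturbation theory at short distances}\label{sec:per}
Both $\eta$ and $W$ receive contributions from all energies, including those of order $r$, where the previous section gives no information. We control them by gauge invariance and charge conjugation. From now on we use the form \eqref{H}, in which the domain does not depend on $r$.

\subsection{Charge conjugation and a uniform estimate}
Let $\mathrm j$ be the quaternionic structure on spinors. It is antiunitary and parallel, and it anticommutes with $\sigma$. The map $\mathcal C\psi=(\mathrm j\psi_-,-\mathrm j\psi_+)$ preserves the boundary condition. The operation $X^T=\mathcal CX^*\mathcal C^{-1}$ is linear, reverses products and preserves traces. It fixes $D$ and scalar functions, and it changes the signs of $\sigma$, $\gamma_5$, $\gamma^4$ and $\partial_\tau$. Therefore
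\begin{equation}
H_r(A,V)^T=-H_r(-A,-V),\qquad\DD_r(A)^T=-\DD_r(-A),\qquad\slashed{D}(A)^T=\gamma^4\slashed{D}(-A)\gamma^4.\label{C}
\end{equation}
In particular $W_r$ is even in $A$. The traces in the next lemma are odd in $A$.

\begin{lemma}\label{L:UV}
Consider either of the following cases:
\begin{itemize}
\item $d=3$, $\mathbb A_r=H_r$ with real $A$ and $V=0$, and $Q$ a real function on $\Omega$;
\item $d=4$, $\mathbb A_r=\mathbb D_r$, and $Q$ as in \eqref{DQ}.
\end{itemize}
Then for $0<\rho\le1$
\begin{equation}
\bigl|\Tr\bigl(Qg_*(\rho\mathbb A_r)\bigr)-\Tr\bigl(Qg_*(\rho\mathbb A_0)\bigr)\bigr|\le C\rho^{3-d}\bigl(r\rho+\sqrt{r\rho}\bigr)\sup|Q|,\label{UV}
\end{equation}
uniformly for $A$ in a bounded subset of $C^1$.
\end{lemma}
\begin{proof}
Let $\sup|Q|\le1$. Take a partition of unity by functions $\chi$ supported in balls $B(x,\rho)$ with bounded overlap, and fix one of them. We use exponential weights as in \cite{CT}. Put $w=\exp(-\mathrm{dist}(x,\cdot)/24\rho)$. For $S=(\rho\mathbb A_r\pm\ii)^{-1}$ we claim that
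\begin{equation}
\|wS\|_6^6\le C(1+r\rho).\label{wS}
\end{equation}
By the resolvent identity we may take $A=0$. For $d=3$ the claim follows from \eqref{LT} and Lemma \ref{L:local}, by summing over balls of radius $\rho$. For $d=4$ use in addition
\[
(1+\rho^2\mathbb D_r^2)^{-3}\le(1-\rho^2\partial_\tau^2)^{-1}(1+\rho^2H_r^2)^{-2}.
\]
The first factor has diagonal $O(1/\rho)$, and the integral of the weight over $\tau$ is $O(\rho)$.

For $0\le k\le11$, conjugation by $w^k$ changes $\rho\mathbb A_r$ by an operator of norm less than $\frac12$. Hence $w^{k+1}Sw^{-k}$ equals $wS$ times an operator of norm at most $2$. Consider now a product $Z$ of at most eleven factors. Suppose that at least six of them are resolvents $S$, for $r$ or for $r=0$ and with any of the gauge fields considered, and that the others are endomorphisms $\mathcal E_i$. Insert successive powers of $w$ between the factors, and note that $\chi w^{-11}$ is bounded. H\"older's inequality gives
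\begin{equation}
\|\chi Z\|_1\le C(1+r\rho)\prod_i\sup|w\mathcal E_i|.\label{prod}
\end{equation}

Put $\Delta_r(A)=\Tr(\chi Qg_*(\rho\mathbb A_r))$. This quantity is gauge invariant, and $\Delta_r(0)=0$ by \eqref{C}. Choose a gauge with $A(x)=0$ and a bounded $C^1$ norm. Then $\sup|w\rho a(A)|\le C\rho^2$. The resolvent identity writes $\Delta_r(A)-\Delta_r(0)$ as a sum of products with one insertion of $\rho a(A)$. By \eqref{prod},
\begin{equation}
|\Delta_r(A)|\le C\rho^2(1+r\rho).\label{Delta}
\end{equation}

Next we compare $r$ with $0$. Let $T$ be a multiplication operator which preserves the domain, commutes with $a(A)$ and $Q$, and is unitary on the support of $\chi$. Suppose that $\mathcal E=\rho(\mathbb A_rT-T\mathbb A_0)$ is an endomorphism. It does not depend on $A$, and $S_rT-TS_0=-S_r\mathcal ES_0$. Thus
\[
\Delta_r-\Delta_0=\Tr\bigl(\chi T^*Q\,[g_*(\rho\mathbb A_r)T-Tg_*(\rho\mathbb A_0)]\bigr)
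\]
is a sum of products with one insertion of $\mathcal E$. Subtract the same expression at $A=0$, which vanishes. This inserts one factor $\rho a(A)$ as well, and \eqref{prod} yields
\begin{equation*}
|\Delta_r(A)-\Delta_0(A)|\le C\rho^2(1+r\rho)\sup|w\mathcal E|.
\end{equation*}
The choice $T=1$ gives $\sup|w\mathcal E|\le Cr\rho$. If the distance $u$ from $x$ to the boundary is at least $4\rho$, we may also take $T=\chi_1U$. Here $\chi_1$ equals $1$ on $B(x,u/2)$, is supported in $B(x,u)$, and has $|\dd\chi_1|\le C/u$. This gives $\sup|w\mathcal E|\le Ce^{-u/48\rho}$. Using \eqref{Delta} for $u<4\rho$, we get in all cases
\begin{equation*}
|\Delta_r-\Delta_0|\le C\rho^2(1+r\rho)\min\{r\rho,e^{-u/48\rho}\}\le C\rho^2\bigl(r\rho+\sqrt{r\rho}\bigr)e^{-u/96\rho}.
\end{equation*}
The sum of the last exponential over all balls is $O(\rho^{1-d})$.
\end{proof}

\subsection{Local terms}
The variation of $W$ differs from the current regularized with $\mathbb D_r$ by a local term, as in \cite{BZ,Le}. We need to know how this term depends on $r$.

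We use the following standard consequence of the parametrix construction for strongly elliptic differential boundary problems \cite{Se,Gru}. Let $\mathbb A$ be the bag operator on $\MM$, or a direct sum of copies of it taken with either sign, plus a smooth potential. Let $\mathcal E_j$ be smooth endomorphisms, let $z_j$ be non-real, and let $n\ge5$. Then, as $\Lambda\to+\infty$,
\begin{equation}
\Tr\prod_{j=1}^n\mathcal E_j(\mathbb A-\Lambda z_j)^{-1}\simeq\sum_{k\ge0}c_k\Lambda^{4-n-k}.\label{Seeley}
\end{equation}
Each $c_k$ is a sum of a bulk and a boundary integral of universal invariant polynomials in the jets of the data. These have canonical dimensions $k$ and $k-1$, respectively, where derivatives and the potential have dimension one and the $\mathcal E_j$ have dimension zero.

\begin{lemma}\label{L:loc}
There are universal constants $c_1,c_2$ such that, for small real $A$ with $F=\dd A$ and any real $\delta A$,
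\begin{align}
\delta W_0-\delta W_r={}&6\int_0^\infty\Bigl[\Tr\bigl(Qg_*(\rho\mathbb D_r)\bigr)-\Tr\bigl(Qg_*(\rho\mathbb D_0)\bigr)\Bigr]\dd\rho\nonumber\\
&+r\,c_1\int_\MM\dd f\wedge\delta A\wedge F+r\,c_2\int_\MM\delta A_\mu\,\partial_\nu f\,F^{\mu\nu}\,\mathrm{vol}.\label{dW}
\end{align}
\end{lemma}
\begin{proof}
Call an expression local if it is a bulk plus boundary integral as above, of total dimension four in the bulk and three on the boundary, where $\delta A$ also has dimension one. The variation $-\delta W_r$ is the finite part at $z=0$ of $\Tr(\delta\slashed{D}\,\slashed{D}^{-1-z})$. For a rational function $g$ put
\[
\mathcal T_g(\Lambda)=\Tr\bigl(\delta\slashed{D}\,\slashed{D}^{-1}g(\slashed{D}/\Lambda)\bigr).
\]
First take $g(x)=(1-x/z_0)^{-6}$, with $z_0$ on the spectral cut. By the Mellin transform, $-\delta W_r$ is the constant term of $\mathcal T_g$ as $\Lambda\to\infty$, plus a multiple of the coefficient of $\ln\Lambda$. That coefficient is local, by \eqref{Seeley} applied to $\Lambda\partial_\Lambda\mathcal T_g$.

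Next replace $g$ by $(1+x^2)^{-3}$. The difference of the two functions, divided by $x$, is $O(x^{-7})$ and has only non-real poles. So it is a combination of products of at least seven resolvent factors, and the constant term changes by a local expression.

Finally replace $\slashed{D}^2$ in the regulator by $\slashed{D}\slashed{D}_t$, where $\slashed{D}_t=(1-t)\slashed{D}+t\slashed{D}^*$. All these first order operators have the same domain. Let $S$ and $S'$ be the diagonal blocks of $(\mathbb A^2+\Lambda^2)^{-1}$ for $\mathbb A=\left(\begin{smallmatrix}0&\slashed{D}\\ \slashed{D}_t&0\end{smallmatrix}\right)$. The resolvent identity for $\mathbb A$ gives $\partial_tS=-\slashed{D}S'(\partial_t\slashed{D}_t)S$. Also $S\slashed{D}=\slashed{D}S'$ on the domain. Hence
\begin{equation*}
\partial_t\Tr\bigl(\delta\slashed{D}\,\slashed{D}^{-1}\Lambda^6S^3\bigr)=-\Lambda^6\sum_{j=1}^3\Tr\bigl(\delta\slashed{D}\,S'^{\,j}(\partial_t\slashed{D}_t)S^{4-j}\bigr),
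\end{equation*}
and the constant term on the right is local by \eqref{Seeley}. At $t=1$ the regularized trace equals
\begin{equation}
\Tr\bigl(Q\,\mathbb D_r^{-1}(1+\mathbb D_r^2/\Lambda^2)^{-3}\bigr)=6\int_{1/\Lambda}^\infty\Tr\bigl(Qg_*(\rho\mathbb D_r)\bigr)\dd\rho.\label{cov}
\end{equation}
So $-\delta W_r$ is the constant term of \eqref{cov} plus a local expression. The difference of \eqref{cov} at $r$ and at $0$ converges as $\Lambda\to\infty$, by Lemma \ref{L:UV}.

The local expression is gauge invariant and odd in $A$, because both $\delta W_r$ and \eqref{cov} are. Integrate by parts so that $\delta A$ carries no derivatives in the bulk and only normal derivatives on the boundary. The coefficients are then unique, and hence gauge invariant and odd pointwise. So every term contains $F$. A term which also contains the axial field has dimension at least $1+2+1=4$. It cannot occur on the boundary, and in the bulk it is trilinear in $\delta A$, $F$ and the axial field, without derivatives. Rotation invariance leaves the two terms in \eqref{dW}.
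\end{proof}

\section{Calculation of the effective action}\label{sec:cal}
Take the limit $r\to\infty$ of $r^{-1}\Tr(Qg_*(\rho\mathbb A_r))$ in the two cases of Lemma \ref{L:UV}. By Theorem \ref{Th1}(a), Proposition \ref{P:4D} and the coarea formula, it is a boundary integral $\int q\,k_\rho$. For $d=3$ we have $q=Q$, and $k_\rho$ is $\lambda/2\pi$ times the integral over $\kappa$ of the diagonal of $g_*(\rho h_{\Gamma,\kappa})$. For $d=4$ we have $q=\delta\alpha$, and the lower left block of $g_*(\rho\mathfrak D)$ is used instead. The function $q$ may be any smooth function compactly supported in the union of the regular levels, real for $d=3$ and complex for $d=4$. So Lemma \ref{L:UV} implies
\begin{equation}
\|k_\rho\|_{L^1}\le C\rho^{4-d},\qquad0<\rho\le1.\label{L1}
\end{equation}
This allows us to integrate over small $\rho$ separately on each circle.

\subsection{The $\eta$ invariant}
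For $3<\Re z<7$ we have
\[
\eta(z,H)=c(z)\int_0^\infty\rho^{z-1}\Tr g_*(\rho H)\,\dd\rho,\qquad c(z)^{-1}=\int_0^\infty\rho^{z-1}g_*(\rho)\,\dd\rho.
\]
The function $\eta(z,H_0)$ is regular at $z=0$ by \cite{GS}. Lemma \ref{L:UV} then gives
\begin{equation*}
\eta(0,H_r)-\eta(0,H_0)=c(0)\int_0^\infty\bigl[\Tr g_*(\rho H_r)-\Tr g_*(\rho H_0)\bigr]\frac{\dd\rho}\rho.
\end{equation*}
Divide by $r$. For $\rho\le1$ we pass to the limit by dominated convergence, using \eqref{UV}. We then interchange the integrals over $\rho$ and $s$ by \eqref{L1}. On a fixed circle, Poisson summation shows that $\Tr g_*(\rho h_{\Gamma,\kappa})=O(\rho^\infty)$ uniformly in $\kappa$. So the integrals over $\rho$ and $\kappa$ can be interchanged as well.

The range $\rho\ge1$ contributes the traces of $g(x)=\int_1^\infty g_*(\rho x)\,\dd\rho/\rho$. This function is bounded, is $O(|x|^{-7})$ at infinity, and is continuous except at $x=0$. By assumption the limiting spectral measure has no atom at $0$. So \eqref{spec} applies to $g$, by approximation from above and below. Adding the two ranges gives $\av{\eta(0,h_{\Gamma,\kappa})}$, which proves Theorem \ref{Th1}(b). \qed

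\subsection{The current of the arcs}
Let $A$ be real and small, so that $\mathfrak d$ is invertible. We first treat $\mathfrak d=\bar\partial+\alpha$ on antiperiodic functions. Put
\[
z=\tau-\ii\ell,\qquad\partial=\partial_\tau+\ii\partial_\ell,\qquad\tilde\alpha=\ii A_\tau-A(\bt).
\]
The Green function of $\mathfrak d$ has the expansion
\begin{equation}
\mathcal G(x,x')=\frac{\exp(-\ii\int_{x'}^xA)}{2\pi(z-z')}+J(x)+o(1),\qquad x'\to x.\label{J}
\end{equation}
Quillen \cite{Qu} showed that the diagonal of $e^{-t\mathfrak d^*\mathfrak d}\mathfrak d^{-1}$ tends uniformly to $J$ as $t\to0$. On a flat torus this is easy to see. The heat kernel is a Gaussian times the parallel transport times $1+O(t)$. The two parallel transports cancel, and $1/(z-z')$ is odd. The convergence is uniform on compact families of connections. Since $(1+x)^{-3}=\frac12\int_0^\infty t^2e^{-t(1+x)}\dd t$, the regulator in \eqref{cov} gives the same limit $J$.

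To compute $J$, put $\varphi=\bar\partial^{-1}\alpha$. Then $\mathcal G(x,x')=e^{-\varphi(x)}\mathcal G_0(x-x')e^{\varphi(x')}$, where $\mathcal G_0$ is the Green function of $\bar\partial+\alpha_0$. Near the origin,
\[
\mathcal G_0=e^{-\alpha_0\bar z/2}\Bigl(\frac1{2\pi z}+J_0+O(z)\Bigr)
\]
for some constant $J_0$. To first order in $z-z'$, the parallel transport is $1-\frac12\alpha(\bar z-\bar z')-\frac12\tilde\alpha(z-z')$. Comparison with \eqref{J} gives $J=J_0+(\tilde\alpha-\partial\varphi)/4\pi$.

To find $J_0$, set $\ell=0$ and sum over $p\in(2\mathbb{Z}+1)\pi/L$. As $\tau\to+0$,
\begin{equation*}
\mathcal G_0=\frac1L\sum_p\frac{e^{-(p+\alpha_0)\tau}}{1+e^{-\beta(p+\alpha_0)}}=\frac1{2\pi\tau}-\frac{\alpha_0}{2\pi}+\frac{(\ln\mathcal Z)'(\alpha_0)}{\beta L}+o(1),
\end{equation*}
where
\begin{equation}
\mathcal Z(x)=\prod_{p>0}\bigl(1+e^{-\beta(p+x)}\bigr)\bigl(1+e^{-\beta(p-x)}\bigr)=\mathrm{const}\cdot e^{\beta Lx^2/4\pi}\,\vartheta(x).\label{Z}
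\end{equation}
The last equality is the Jacobi triple product. Hence $J_0=\alpha_0/4\pi+(\ln\vartheta)'(\alpha_0)/\beta L$.

The term $\kappa m$, and the term $\pi/L$ which accounts for a periodic spin structure, are real static additions to $A(\bt)$. Such an addition leaves $\tilde\alpha+\alpha_0-\partial\varphi$ unchanged. So in general
\begin{equation}
J=\frac{(\ln\vartheta)'(\alpha_0+\omega)}{\beta L}+\frac1{4\pi}\bigl(\tilde\alpha+\alpha_0-\partial\bar\partial^{-1}\alpha\bigr).\label{Jfin}
\end{equation}
The operator $\partial_\tau\bar\partial^{-1}$ is symmetric in the bilinear pairing, and $2\partial_\tau\bar\partial^{-1}\alpha=\partial\bar\partial^{-1}\alpha+\alpha-\alpha_0$. Varying \eqref{w}, with $T_\Gamma$ oriented by $\dd\tau\wedge\dd\ell$, we find
\begin{equation}
\int_{T_\Gamma}\delta\alpha\,J=-\delta\mathfrak w+\frac\ii{4\pi}\int_{T_\Gamma}A\wedge\delta A.\label{dw}
\end{equation}
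Also $\bar\partial J=-F_{\tau\ell}/2\pi$. For a gauge variation $\delta A=\dd\phi$ we have $\delta\alpha=\ii\bar\partial\phi$, and therefore
\begin{equation}
\int_{T_\Gamma}\delta\alpha\,J=\frac\ii{2\pi}\int_{T_\Gamma}\phi F.\label{anom}
\end{equation}

We need one more bound. For $A\in\mathcal U$ we have $|\Im\alpha_0|<\pi/\beta$, uniformly in $\Gamma$. So \eqref{Z} has no zeros at the relevant arguments. There $|(\ln\vartheta)'|\le CL$, because $\sum_{p>0}e^{-\beta p}\le L/2\pi\beta$. Moreover, $\partial_\tau\bar\partial^{-1}$ has norm at most one on $L^2$. Thus $|\mathfrak w|\le CL$, locally uniformly in $A$. By \eqref{CL}, $\WW$ is well defined and holomorphic on $\mathcal U$.

\subsection{Proof of Theorem \ref{Th2}}
Let $A$ be real and small. Divide \eqref{dW} by $r$ and let $r\to\infty$. For $\rho\le1$ the integrand is at most $C\rho^{-1/2}$ by Lemma \ref{L:UV}. For $\rho\ge1$ it is at most $C\rho^{-7}$ by \eqref{gap}. Proposition \ref{P:4D}, the bound \eqref{L1} and the previous subsection show that the first term tends to $\av{\int_{T_\Gamma}\delta\alpha\,J}$.

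The boundary $\partial\MM$ is oriented by $\dd\tau\wedge\dd s\wedge\dd\ell$. So for a two-form $\varpi$,
\begin{equation}
\av{\int_{T_\Gamma}\varpi}=-\frac1\pi\int_{\partial\MM}\dd f\wedge\varpi.\label{coarea}
\end{equation}
By Stokes' theorem,
\[
\delta\int_\MM\dd f\wedge A\wedge\dd A=2\int_\MM\dd f\wedge\delta A\wedge F+\int_{\partial\MM}\dd f\wedge A\wedge\delta A.
\]
Combining these identities with \eqref{dw}, we get
\begin{equation}
\av{\int_{T_\Gamma}\delta\alpha\,J}=-\delta\WW+\frac\ii{2\pi^2}\int_\MM\dd f\wedge\delta A\wedge F.\label{arcs}
\end{equation}
For $\delta A=\dd\phi$, the left hand side equals $-\frac\ii{2\pi^2}\int_{\partial\MM}\phi\,\dd f\wedge F$ by \eqref{anom} and \eqref{coarea}. The last term equals the same quantity by Stokes' theorem. Hence $\WW$ is gauge invariant. Returning to \eqref{dW}, we have
\begin{equation*}
\lim_{r\to\infty}\frac{\delta W_r}r=\delta\WW-\Bigl(c_1+\frac\ii{2\pi^2}\Bigr)\int_\MM\dd f\wedge\delta A\wedge F-c_2\int_\MM\delta A_\mu\,\partial_\nu f\,F^{\mu\nu}\,\mathrm{vol}.
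\end{equation*}
Both $W_r$ and $\WW$ are gauge invariant. So the last two terms together must vanish for $\delta A=\dd\phi$. The constants are universal, and we may test this on a Euclidean ball with $f=x^3$. Functions $\phi$ supported in the interior give $c_2=0$. General $\phi$ then give $c_1=-\ii/2\pi^2$. Thus $r^{-1}\delta W_r\to\delta\WW$. The bounds are uniform along the segment $tA$, $0\le t\le1$. Integration over $t$ proves \eqref{main} for small real $A$.

It remains to extend the result to $\mathcal U$. Any finite dimensional complex space of one-forms lies in one spanned by real forms $A_1,\dots,A_n$. Put
\[
\mathcal F_r(z)=r^{-1}\Bigl(W_r\Bigl(\sum z_jA_j\Bigr)-W_r(0)\Bigr)
\]
on the convex open set of those $z\in\mathbb{C}^n$ for which $\sum z_jA_j\in\mathcal U$. Variations of order higher than four need no regularization. So the sixth derivatives of $r\mathcal F_r$ are sums of traces of products of six factors $a(A_j)\DD_r^{-1}$. By \eqref{gap}, the sixth derivatives of $\mathcal F_r$ are locally bounded, uniformly in $r$.

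Hence $\mathcal F_r$ is the sum of a locally bounded family and its Taylor polynomial of degree five at the origin. These polynomials are bounded at each point of a real neighbourhood of the origin, because $\mathcal F_r$ converges there. So their coefficients are bounded, and $\mathcal F_r$ is a normal family. Every limit function agrees with $\WW$ on that real neighbourhood, and therefore everywhere. This completes the proof of Theorem \ref{Th2}. \qed

\subsection{A homogeneous crystal}
Let $\Omega\subset\mathbb{R}^3$, $f=x^3$ and $b'=b_0=0$. Each $\Gamma$ is a simple plane curve, and so it is antiperiodic. Up to sign, $K(\ee,\bt)$ is the derivative along $\Gamma$ of the angle between $\nn$ and the plane of $\Gamma$. This angle is single valued, so $\omega=0$.

Take a static magnetic field $B$ and a constant potential $V=-\mu$, and put $\Phi=\oint_\Gamma A$. By Theorem \ref{Th1}(a), the spectrum consists at leading order of the levels
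\begin{equation*}
E_n=\frac{(2n+1)\pi+\Phi}{L}-\mu,\qquad n\in\mathbb{Z},
\end{equation*}
each with multiplicity $r/\pi$ per unit height of the sample. In particular, the low energy spectrum is governed by the perimeters of the cross-sections.

Let $n_\Gamma$ be the integer nearest to $\Phi/2\pi$. At $\mu=0$, and if $\Phi\notin(2\mathbb{Z}+1)\pi$ for almost all $s$, Theorem \ref{Th1}(b) becomes
\begin{equation*}
\eta(0,H_r)=-\frac r{\pi^2}\int_\Omega B_3+\frac{2r}\pi\int\dd s\sum_\Gamma n_\Gamma+o(r).
\end{equation*}
In Theorem \ref{Th2} the Chern--Simons term equals $\frac{\beta\mu}{4\pi^2}\int\dd s\sum_\Gamma\Phi$. It combines with $\mathfrak w$ into
\begin{equation*}
\WW=-\frac1\pi\int\dd s\sum_\Gamma\ln\frac{\sum_{n}\exp\bigl(-\beta(\Phi+2\pi n)^2/4\pi L+\beta\mu n\bigr)}{\sum_{n}\exp\bigl(-\pi\beta n^2/L\bigr)}.
\end{equation*}
Thus each circle is described by a statistical sum over an integer charge $n$. At low temperature and $\mu=0$ this charge is $-n_\Gamma$. When the flux is large, this gives the mean density $-b\cdot B/2\pi^2$, which is the St\v{r}eda formula for the anomalous Hall effect. The remainder is periodic in the fluxes through the cross-sections.

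\section{Conclusions}\label{sec:con}
We have derived the effective theory of a Weyl semimetal from its Dirac operator, for a sample of arbitrary shape and with the physical values of the axial field and the chiral phase. At leading order in the node separation, the spectrum, the $\eta$ invariant and the nonlocal part of the determinant are those of chiral fermions on the level curves of $f$. The gapless bulk contributes only the Chern--Simons term, whose coefficient is fixed by the boundary. The extrinsic curvature enters only through the geodesic torsion $K(\ee,\bt)$ of these curves, which acts on the arcs as an axial chemical potential.

The results have three limitations. We have not estimated the rate at which the remainder $o(r)/r$ tends to zero. The time dependent part of the gauge field is restricted by the definition of $\mathcal U$, which is what gives the uniform invertibility \eqref{gap}. Finally, the external fields are kept fixed as $r\to\infty$. For magnetic fields of order $r$ one expects the bulk Landau levels to join the arcs in closed orbits \cite{PKV}, and that regime requires a different analysis.

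\end{document}
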